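\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Def}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
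\newcommand{\ga}{\gamma}
\newcommand{\io}{\iota}
\newcommand{\Si}{\Sigma}
\newcommand{\te}{\theta}
\newcommand{\sm}{\wedge}
\newcommand{\lan}{\left\langle}
\newcommand{\ran}{\right\rangle}
\newcommand{\ral}{\xrightarrow}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Generators of the motivic stable stems under Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of J.~Cohen, the classical stable stems are generated under matric Toda brackets by the classes of Hopf invariant one. We determine the corresponding indecomposable classes in the motivic stable stems. At the prime $2$, over any perfect field $F$ of characteristic different from $2$, they are spanned by $2$, the symbols $[a]$ for $a \in F^{\times}$, the Hopf maps $\eta$, $\nu$, $\sigma$, and the class $\tau$ when it exists. Thus five classes suffice over the real numbers, although the $1$-line of the Adams spectral sequence contains infinitely many permanent cycles. We also treat odd primes $p$, both for fields containing the $p^{\text{th}}$ roots of unity and for number fields, where finitely many odd $K$-groups contribute further generators.
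\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Toda brackets build elements of the stable stems that products do not reach. J.~Cohen proved in~\cite{Cohen68} that they reach everything: at the prime $2$, the stable stems are generated under matric Toda brackets by
\[
2 \in \pi_0, \qquad \eta \in \pi_1, \qquad \nu \in \pi_3, \qquad \sigma \in \pi_7,
\]
and at an odd prime $p$ they are generated by $p$ and $\al_1$. The argument has two halves. A class of Adams filtration at least $2$ factors through a complex with cells in lower dimensions, and is therefore a Toda bracket. The classes of filtration $1$ are then listed by the solution of the Hopf invariant one problem.

The motivic stable stems $\pi_{s,w}$ of a field $F$ contain the Milnor--Witt $K$-theory of $F$, and they have their own Hopf maps $\eta$, $\nu$ and $\sigma$~\cite{DI13}. One can ask whether these classes generate in the same sense. The classical argument does not answer this, because its second half fails. The $0$-line of the motivic Adams spectral sequence can contain Galois cohomology classes of every weight. The $1$-line is also large: already over $\R$, it has non-zero permanent cycles in infinitely many coweights $s-w$~\cite{BCQ25}.

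In this paper we determine the motivic generators. It turns out that almost all of the classes of filtration $0$ and $1$ are themselves Toda brackets. To see this, we replace motivic cohomology by a ring spectrum $K$ whose homotopy is just $\F_p$, so that $K$-homology counts the cells of a minimal complex. A class is a Toda bracket exactly when its $K$-based Hopf invariant vanishes. This invariant can be computed because the homotopy of motivic cohomology lies in non-positive weights, while the monomials of the dual Steenrod algebra lie in non-negative weights.

\subsection*{Organization and main results}

In Section~\ref{se:cellular}, we collect the facts from motivic homotopy theory that we use, and construct $K$. Section~\ref{se:brackets} defines the decomposable classes and characterizes them by $K$-homology. We write $Q$ for the bigraded group of non-units modulo decomposable classes. Sections~\ref{se:nonneg} and~\ref{se:neg} study $Q$ in non-negative and in negative weights, and Section~\ref{se:main} puts the two together. The main result is Theorem~\ref{th:main}, which at the prime $2$ says the following.

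\begin{thm*}
Let $F$ be a perfect field of characteristic different from $2$. For the $2$-local motivic sphere,
\[
Q \;=\; F^{\times}/2 \;\oplus\; \F_2\{2, \eta, \nu, \sigma\}.
\]
The same holds for the $2$-complete sphere, with one more generator $\tau$ if and only if $F$ contains all $2$-power roots of unity.
\end{thm*}

The answer at an odd prime $p$ is analogous when $F$ contains the $p^{\text{th}}$ roots of unity. Without them, new generators appear. Theorem~\ref{th:number} identifies these for number fields.

\begin{thm*}
Let $F$ be a number field, $p$ an odd prime, and $d = [F(\mu_p):F]$. For the plus part of the $p$-local motivic sphere,
\[
Q \;=\; \F_p\{p, \al_1\} \;\oplus\; \bigoplus_{j=1}^{d} H^{1,j}(F;\Z)/p .
\]
\end{thm*}

For example, a class that lifts the Borel generator of $K_5(\Q)$ is a Toda bracket at the primes $2$ and $3$, and at no other prime. See Example~\ref{ex:rationals}.

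Section~\ref{se:functors} shows that a decomposable class is determined, modulo multiples, by the stems of lower coweight, and deduces a criterion for an exact functor to be an equivalence. Appendix~\ref{se:cup} proves a lemma in Galois cohomology.

Some questions are left open. We do not treat the prime equal to the characteristic. For an odd prime and a general field without $p^{\text{th}}$ roots of unity, we determine $Q$ only in weights at least $-d$. Finally, the brackets that we produce have length growing with the coweight, and we do not know whether brackets of bounded length suffice.

\subsection*{Related work}

The passage from Adams filtration to Toda brackets is due to Cohen~\cite{Cohen68}, and Proposition~\ref{pr:criterion} is a form of his argument. Gugenheim and May proved the algebraic counterpart for the Adams $E_2$ term~\cite{GM74}, and Aitken has studied the intermediate pages~\cite{Aitken24}. The use of such a generation theorem to recognize equivalences goes back to Schwede's work on rigidity~\cite{Schwede07}. Filtering complexes by coweight is an instance of Bondarko's weight structures~\cite{Bondarko10}.

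On the motivic side, the closest work is that of Balderrama, Culver and Quigley~\cite{BCQ25}, who study which classes on the $1$-line survive. We are not aware of an earlier determination of the indecomposable classes over any field.

\section{Cellular motivic spectra}\label{se:cellular}

In this section, we fix notation, recall the results that we need, and construct the homology theory used in the rest of the paper.

\begin{convention}
Throughout, $p$ is a prime and $F$ is a perfect field of characteristic different from $p$. For $p$ odd, the $p$-local motivic sphere splits as $\one_{(p)}^+ \times \one_{(p)}^-$, with $\eta$ zero on the first factor and invertible on the second. For $p = 2$, we put $\one_{(p)}^+ := \one_{(2)}$. We write $R$ either for $\one_{(p)}^+$ (the \Def{local case}) or for its $p$-completion (the \Def{complete case}).

Let $\cT$ be the localizing subcategory of $R$-modules generated by the spheres $S^{s,w} := \Si^{s,w} R$. Smash products are taken over $R$. A bidegree $\al = (s,w)$ has \Def{weight} $w$ and \Def{coweight} $\abs{\al} := s - w$. We abbreviate $(s+1,w)$ to $\al + 1$.
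\end{convention}

The factor $\one_{(p)}^-$ vanishes unless $F$ is formally real. It is described by classical stable homotopy theory over the real spectrum of $F$~\cite{Bachmann18}, and we do not discuss it further.

We will use the following three results.

\begin{enumerate}
\item[(A)] By Morel~\cite{Morel12}, $\pi_{\al} R = 0$ for $\abs{\al} < 0$. In the local case, the ring $A := \bigoplus_w \pi_{w,w} R$ is $K^{MW}_*(F)_{(2)}$ for $p = 2$ and $K^M_*(F)_{(p)}$ for $p$ odd, with the symbol $[a]$ in bidegree $(-1,-1)$. In the complete case, it is the derived $p$-completion of this ring.

\item[(B)] The mod $p$ motivic cohomology spectrum $H$ is a commutative $R$-algebra, and it lies in $\cT$~\cite{Hoyois15}. By Voevodsky~\cite{Voevodsky11}, the ring $M := \pi_{*,*} H$ is given by
\[
M_{-i,-j} = H^{i,j}(F;\F_p) =
\begin{cases}
H^i(F, \mu_p^{\otimes j}) & \text{if } 0 \leq i \leq j, \\
0 & \text{otherwise.}
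\end{cases}
\]
If $\mu_p \subset F$, then $M = (K^M_*(F)/p)[\tau]$, with $\tau$ in bidegree $(0,-1)$.

\item[(C)] As a left $H$-module, $H \sm H$ is free on the Milnor monomials, all of which have non-negative weight. Every stable operation is an $H^{*,*}(F;\F_p)$-linear combination of admissible monomials in the Bockstein $\be$, of bidegree $(1,0)$, and the powers $P^i$, of bidegree $(2i(p-1), i(p-1))$. Here $P^i = \Sq^{2i}$ when $p = 2$. See~\cite{Voevodsky03} and~\cite{HKO17}.
\end{enumerate}

We write $x_H \in M$ for the image of $x \in \pi_{*,*} R$, and $M_+ \subset M$ for the ideal of classes of negative weight, so that $M/M_+ = \F_p$. Let $\m$ be the kernel of $\pi_{*,*} R \to M/M_+$, and put $\m_0 := \m \cap A$.

Every homogeneous class outside $\m$ is a unit. Indeed, $p$ lies in the Jacobson radical of $\pi_{0,0} R$, and $(\pi_{0,0} R)/p$ is $\F_p$ or $GW(F)/2$. In the latter ring, the fundamental ideal is generated by the elements $\lan a \ran - 1$, which square to zero.

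At odd primes, we will also need a comparison with integral motivic cohomology.

\begin{lem}\label{le:slices}
Let $p$ be odd. In the local case, the map $\pi_{s,w} R \to H^{-s,-w}(F;\Z_{(p)})$ is bijective for $s - w < p-2$ and surjective for $s - w = p-2$.
\end{lem}

\begin{proof}
By~\cite{RSO19}, the slice tower of $\one_{(p)}$ converges to its $\eta$-completion, which is $R$. Moreover, the $q^{\text{th}}$ slice is the sum over $k$ of the $(2q-k,q)$-fold suspensions of the motivic Eilenberg--MacLane spectra of the groups $\Ext^{k,2q}_{BP_*BP}(BP_*,BP_*)$. The slice with $q=0$ is $H\Z_{(p)}$. For $q > 0$, the $\Ext$ group vanishes unless $k \geq 1$ and $q \geq k(p-1)$. In that case $q - k \geq p-2$ and $q - k \geq q(p-2)/(p-1)$. Hence the tower is eventually constant in each coweight, and the fiber of $R \to H\Z_{(p)}$ has no homotopy in coweights below $p-2$.
\end{proof}

Now we construct the residue field. By~(A), the spheres of coweight zero generate a $t$-structure on $\cT$ whose heart is the category of graded $A$-modules. This $t$-structure is compatible with the smash product, so the heart is symmetric monoidal, with unit $A$. A quotient of the unit is a commutative algebra in a unique way. The spectrum $H$ is connective, and its truncation to the heart is the quotient $K^M_*(F)/p$ of $A$, which in turn maps onto $A/\m_0 = \F_p$.

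\begin{defn}
The \Def{residue field} $K$ is the object of the heart corresponding to $A/\m_0$. It comes with maps of commutative algebras $R \to H \to K$, and $\pi_{*,*} K = \F_p$ is concentrated in bidegree $(0,0)$. The \Def{residue homology} of $X \in \cT$ is
\[
h_{*,*}(X) := \pi_{*,*}(K \sm X).
\]
\end{defn}

Every $K$-module in $\cT$ is a sum of shifts of $K$, since its homotopy is a vector space. A map between finite sums of spheres is zero in residue homology if and only if its entries lie in $\m$.

We write $I$, $J$ and $J'$ for the fibers of $R \to H$, $R \to K$ and $H \to K$, respectively. Then $J'$ is an $H$-module with $\pi_{*,*} J' = M_+$, and the octahedral axiom gives a cofiber sequence
\begin{equation}\label{eq:IJJ}
I \to J \to J'.
\end{equation}
Since $K$ is a ring, $h(R) \to h(K)$ is injective. Hence so is $h(R) \to h(H)$, and the maps $I \to R$ and $J \to R$ are zero in residue homology.

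\begin{lem}\label{le:weights}
The groups $h(H)$ and $h(I)$ are concentrated in non-negative weights. For every $H$-module $X$ in $\cT$, the ideal $M_+$ acts as zero on $h(X)$.
\end{lem}

\begin{proof}
We have $K \sm H = K \sm_H (H \sm H)$, so by~(C) the Milnor monomials form a basis of $h(H)$. The group $h(\Si I)$ is a quotient of $h(H)$. The ring $M$ acts on $h(X)$ through the ring map $M \to h(H)$, which kills $M_+$ for reasons of weight.
\end{proof}

\section{Decomposable classes}\label{se:brackets}

In this section, we recall the definition of higher Toda brackets, following~\cite{Cohen68} and \cite[Appendix~A]{Shipley02}, and show that residue homology detects the classes that are not brackets.

\begin{defn}
Let $X_0 \ral{f_1} X_1 \ral{f_2} \cdots \ral{f_n} X_n$ be a diagram in $\cT$, with $n \geq 2$. Consider an object $Z$ with a filtration
\[
0 = Z_{-1} \to Z_0 \to \cdots \to Z_{n-2} = Z
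\]
whose layers are $Z_k/Z_{k-1} = \Si^k X_{n-1-k}$, and whose boundary maps $Z_k/Z_{k-1} \to \Si (Z_{k-1}/Z_{k-2})$ are the maps $\Si^k f_{n-k}$. The \Def{Toda bracket} $\lan f_n, \ldots, f_1 \ran$ is the set of all composites
\[
\Si^{n-2} X_0 \ral{u} Z \ral{v} X_n
\]
through such an object, where $u$ lifts $\Si^{n-2} f_1$ from the top layer and $v$ extends $f_n$ from the bottom layer.
\end{defn}

For $n = 2$, the bracket consists of the product $f_2 f_1$. To obtain a meaningful notion of generation, one has to exclude units and entries of negative coweight.

\begin{defn}
A bracket $\lan f_n, \ldots, f_1 \ran$ is \Def{proper} if the following hold.
\begin{enumerate}
\item $X_0$ is a sphere and $X_n = S^{0,0}$.
\item Each $X_i$ is a finite sum of spheres of one coweight $c_i$, and $c_0 \geq c_1 \geq \cdots \geq c_n$.
\item The entries of the matrices $f_i$ lie in $\m$.
\end{enumerate}
A class $x \in \m$ of non-negative coweight is \Def{decomposable} if it lies in a proper bracket.
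\end{defn}

If $x$ has coweight $c$, then the coweights $c_{i-1} - c_i$ of the entries add up to $c - (n-2)$. In particular, for $n \geq 3$ all of the entries have smaller coweight than $x$.

For $\abs{\al} \geq 0$, we have $\pi_{\al+1} K = 0$, and therefore $\pi_{\al} J = \m_{\al}$.

\begin{defn}
The \Def{residue Hopf invariant} is the Hurewicz map
\[
e \colon \m_{\al} = \pi_{\al} J \to h_{\al}(J).
\]
\end{defn}

\begin{prop}\label{pr:criterion}
Let $x \in \m_{\al}$, with $c := \abs{\al} \geq 0$. The following are equivalent.
\begin{enumerate}
\item The class $x$ is decomposable.
\item The class $x$ factors as $S^{\al} \ral{u} Z \ral{v} S^{0,0}$, with $Z \in \cT$, $h(u) = 0$ and $h(v) = 0$.
\item $e(x) = 0$.
\end{enumerate}
When they hold, $x$ lies in a proper $(c+2)$-fold bracket with entries in $\m_0$.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2) Take the factorization given by the bracket. The layers of $Z$ have strictly increasing coweights, lying between $0$ and $c$. Hence $h_{\al}(Z)$ injects into the residue homology of the top layer, and $h(f_1) = 0$ gives $h(u) = 0$. Similarly, $h_{0,0}(Z_0) \to h_{0,0}(Z)$ is surjective, and $h(f_n) = 0$ gives $h(v) = 0$.
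\smallskip

(2)$\Rightarrow$(3) The composite $Z \to R \to K$ is adjoint to a $K$-linear map $K \sm Z \to K$ which induces $h(v) = 0$ on homotopy. This map is null, as $K \sm Z$ is free. So $v$ lifts to $J$, and the lift of $x$ to $J$ factors through $u$.
\smallskip

(3)$\Rightarrow$(2) Take $Z = J$.
\smallskip

(2)$\Rightarrow$(1) The object $Z$ is a filtered colimit of finite cell complexes. Since spheres are compact and $h$ preserves filtered colimits, we may assume that $Z$ is itself a finite complex. By~(A), a sphere has no non-zero maps to a complex whose cells have larger coweight. We can therefore attach the cells of $Z$ in order of coweight, obtaining a finite filtration in which $Z_k/Z_{k-1}$ is a finite sum of spheres of coweight $k$. Choose such a filtration with as few cells as possible.

We claim that the boundary maps have entries in $\m_0$. If not, some cell $b'$ of coweight $k+1$ attaches to a cell $b$ of coweight $k$ by a unit. Let $Z_k'$ be $Z_k$ without the cell $b$. Then $Z_k' \to Z_k \cup b'$ is an equivalence. Attaching the remaining cells to $Z_k'$ gives a filtration with two cells fewer, a contradiction.

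It follows that $h(Z)$ has the cells as a basis, and likewise for the subquotients of the filtration. By~(A), the map $u$ factors through $Z_c$, and the restriction of $v$ to $Z_c$ factors through $Z_c/Z_{-1}$. So we may replace $Z$ by $Z_c/Z_{-1}$, and $u$ and $v$ remain zero in residue homology. Thus the projection of $u$ to the top layer and the restriction of $v$ to the bottom layer have entries in $\m_0$. This exhibits $x$ in a proper $(c+2)$-fold bracket.
\end{proof}

In particular, the decomposable classes form a subgroup.

\begin{defn}
The group of \Def{indecomposables} $Q_{\al}$ is the quotient of $\m_{\al}$ by the decomposable classes. We put $Q := \bigoplus_{\abs{\al} \geq 0} Q_{\al}$.
\end{defn}

Since $Q_{\al}$ embeds in $h_{\al}(J)$, it is an $\F_p$-vector space.

\section{Non-negative weights}\label{se:nonneg}

In this section, we show that in non-negative weights $Q$ does not depend on the field.

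Let $\al = (s,w)$ with $s \geq w \geq 0$, and let $x \in \m_{\al}$. Then $x_H = 0$ by~(B). Write $C$ for the cofiber of $x$. Its cohomology is free over $H^{*,*}(F;\F_p)$ on two classes: the class $\io \in H^{0,0}(C)$ extending the unit, and the class $y$ of bidegree $\al+1$ coming from the top cell.

\begin{defn}
The class $x$ is \Def{detected by} an operation $\te$ if $\te \io$ is a non-zero $\F_p$-multiple of $y$.
\end{defn}

\begin{prop}\label{pr:detected}
The class $x$ is indecomposable if and only if it is detected by $\be$ or by some $P^i$ with $i \geq 1$.
\end{prop}

\begin{proof}
Call an operation $\te$ reduced if $\te(1) = 0$. For such an operation, $\te \io = a y$ for some $a \in H^{*,*}(F;\F_p)$. Therefore:
\begin{equation}\label{eq:low-weight}
\text{a reduced operation of weight less than $w$ kills $\io$.}
\end{equation}

The class $\io \colon C \to H$ determines a map $\tilde{x} \colon S^{\al} \to I$ lifting $x$, up to sign. The map $h_{\al+1}(C) \to h_{\al+1}(\Si S^{\al})$ is surjective and $h_{\al+1}(H) \to h_{\al+1}(\Si I)$ is injective. So $h(\tilde{x}) = 0$ if and only if $h_{\al+1}(\io) = 0$.

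Let $\te_m$ be the operation dual to the Milnor monomial $m$; it is reduced for $m \neq 1$. The components of $H \sm \io \colon H \sm C \to H \sm H$ are the $H$-linear extensions of the classes $\te_m \io$. Applying $K \sm_H -$, we see that $h_{\al+1}(\io) = 0$ if and only if $\te_m \io = 0$ for every $m$ of bidegree $\al + 1$. By~\eqref{eq:low-weight}, this holds if and only if every reduced operation of bidegree $\al+1$ kills $\io$.

Next we expand such an operation in admissible monomials. By~\eqref{eq:low-weight}, only the monomials of weight exactly $w$ matter, and their coefficients lie in $\F_p$. Write such a monomial as $\te' \te''$, where $\te''$ is $\be$ or some $P^i$. If $\te'' \io \neq 0$, then $\te''$ has weight $w$ and $\te'' \io \in \F_p\, y$. Then $\te'$ has weight zero, so it is $1$ or $\be$, and we have $\be y = 0$. We conclude that $h(\tilde{x}) \neq 0$ if and only if $x$ is detected by $\be$ or by some $P^i$.

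If $h(\tilde{x}) = 0$, then the factorization of $x$ through $I$ shows that $x$ is decomposable, by Proposition~\ref{pr:criterion}.

Conversely, suppose that $x$ is detected by $\be$ or by $P^i$. Extension of scalars preserves this property, and it also preserves proper brackets. So it suffices to show that $x$ is indecomposable when $F$ is algebraically closed. Then $M = \F_p[\tau]$, and $K$ is the cofiber of $\tau$ on $H$. By Lemma~\ref{le:weights}, $\tau$ acts as zero on $h(H)$, so $h(H) \to h(K)$ is injective. Dividing by $h(R)$ shows that $h(I) \to h(J)$ is injective. Thus $h(\tilde{x}) \neq 0$ implies $e(x) \neq 0$.
\end{proof}

\begin{prop}\label{pr:nonneg}
The part of $Q$ of non-negative weight has the following basis.
\begin{enumerate}
\item For $p = 2$, the classes $2$, $\eta$, $\nu$, $\sigma$, in bidegrees $(0,0)$, $(1,1)$, $(3,2)$, $(7,4)$.
\item For $p$ odd, the class $p$ and a class $\al_1$ of bidegree $(2p-3,p-1)$.
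\end{enumerate}
\end{prop}

\begin{proof}
For a fixed operation $\te$ of bidegree $\al+1$, the coefficient of $y$ in $\te \io$ is additive in $x$. So by Proposition~\ref{pr:detected}, $Q_{\al}$ has dimension at most one, and we only need to decide which operations detect a class. The Bockstein detects $p$.

Suppose that $P^i$ detects a class over $F$, and hence over $\overline{F}$. This gives a permanent cycle on the $1$-line of the mod $p$ motivic Adams spectral sequence over $\overline{F}$ which pairs non-trivially with $P^i$. That spectral sequence is the same for all algebraically closed fields of characteristic different from $p$~\cite{WO17}, so we get such a permanent cycle over $\C$. Betti realization takes it to a classical permanent cycle pairing non-trivially with $P^i$. By the Hopf invariant one theorems~\cite{Adams60, Liulevicius62}, we have $i \in \{1,2,4\}$ if $p=2$, and $i = 1$ if $p$ is odd.

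For $p = 2$, the motivic Hopf maps $\eta$, $\nu$ and $\sigma$ exist over $F$ and are detected by $\Sq^2$, $\Sq^4$ and $\Sq^8$; see~\cite{DI13} and~\cite{BCQ25}.

For $p$ odd, it suffices to construct $\al_1$ in the local case. The projective space $\PP^p$ has one cell in each bidegree $(2k,k)$ with $1 \leq k \leq p$, and $P^1$ connects the bottom cell to the top cell. The obstructions to compressing the attaching map of the top cell into the bottom cell lie in the groups $\pi_{2k-1,k} R$ with $1 \leq k \leq p-2$. These have positive weight and coweight less than $p-2$, so they vanish by Lemma~\ref{le:slices}. The compressed map is a class $\al_1 \in \pi_{2p-3,p-1} R$ detected by $P^1$.
\end{proof}

\section{Negative weights}\label{se:neg}

In this section, we show that in negative weights decomposability can be read off from motivic cohomology. Put $d := [F(\mu_p):F]$, which divides $p-1$.

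\begin{prop}\label{pr:neg}
Let $x \in \pi_{\al} R$, where $\al = (s,w)$ has $w < 0$ and $s \geq w$.
\begin{enumerate}
\item If $x_H \in M_+^2$, then $x$ is decomposable.
\item If $w \geq -d$, $s \geq -1$ and $x_H \neq 0$, then $x$ is indecomposable.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{le:weights}, $h_{\al}(I) = 0$. So the sequence~\eqref{eq:IJJ} shows that $h_{\al}(J) \to h_{\al}(J')$ is injective. The image of $e(x)$ under this map is the Hurewicz image of $x_H \in M_+ = \pi_{*,*} J'$. Hence $x$ is decomposable if and only if $x_H$ maps to zero in $h_{\al}(J')$.
\smallskip

(1) The Hurewicz map $M_+ \to h(J')$ is $M$-linear, and $M_+$ acts as zero on its target by Lemma~\ref{le:weights}. So it kills $M_+^2$.
\smallskip

(2) It suffices to show that the composite $\pi_{\al} J' \to h_{\al}(J') \to \pi_{\al}(K \sm_H J')$ is injective. Because of the cofiber sequence
\[
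J' \sm_H J' \to J' \to K \sm_H J',
\]
this follows once we know that $\pi_{\al}(J' \sm_H J') = 0$. We use the K\"unneth spectral sequence of~\cite{DI05}, in which a class of bidegree $(s',w)$ in $\Tor^M_k(M_+,M_+)$ contributes to $\pi_{s'+k,w}(J' \sm_H J')$.

By the normalized bar construction, $\Tor_k^M(M_+,M_+)$ is a subquotient of $M_+^{\otimes (k+2)}$. In a tensor of total weight at least $-d$, every factor has weight $-j$ with $0 < j < d$. For such $j$ we have $H^0(F,\mu_p^{\otimes j}) = 0$, so by~(B) every non-zero factor has first degree at most $-1$. Thus $s' + k \leq -(k+2) + k = -2$, and nothing contributes in bidegree $\al$.
\end{proof}

\begin{cor}\label{co:neg}
Suppose that $M_+/M_+^2$ is concentrated in the bidegrees $(0,-d)$ and $(-1,-j)$ with $1 \leq j \leq d$. Then in these bidegrees $Q_{\al}$ is the image of $\pi_{\al} R \to M_{\al}$, and in all other bidegrees of negative weight $Q_{\al} = 0$. \qed
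\end{cor}

\begin{rem}\label{re:range}
For an arbitrary field, the same description of $Q_{\al}$ holds when $-d \leq w < 0$ and $s \geq -1$. When $-d \leq w < 0$ and $s \leq -2$, the proof above says that $Q_{\al}$ is the image of $\pi_{\al} R$ in $h_{\al}(J')$, but we do not compute this group. It is in this sense only that the weights at least $-d$ are determined in general.
\end{rem}

\section{The indecomposables}\label{se:main}

We can now prove the main results. Note that the hypothesis on roots of unity in the first one is automatic for $p = 2$.

\begin{thm}\label{th:main}
Let $F$ be a perfect field of characteristic different from $p$ which contains $\mu_p$. Then $Q$ is the direct sum of the following groups.
\begin{enumerate}
\item $Q_{-1,-1} = F^{\times}/p$, spanned by the symbols $[a]$.
\item $\F_2\{2,\eta,\nu,\sigma\}$ if $p = 2$, and $\F_p\{p,\al_1\}$ if $p$ is odd.
\item $Q_{0,-1}$. In the complete case, if $F$ contains all $p$-power roots of unity, this group is spanned by a class that maps to $\tau \in M$. Otherwise it is zero.
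\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{pr:nonneg} handles the non-negative weights. Here $d = 1$, and by~(B) the ideal $M_+$ is generated by $M_{-1,-1} = F^{\times}/p$ and $M_{0,-1} = \F_p\{\tau\}$. So Corollary~\ref{co:neg} applies. The symbols map onto $M_{-1,-1}$, and it remains to find the image of $\pi_{0,-1} R$ in $M_{0,-1} = \mu_p$.

In the local case, this map factors through $H^{0,1}(F;\Z_{(p)}) = 0$. In the complete case, it factors through
\[
\pi_{0,-1}(H\Z^{\wedge}_p) = \Hom(\Z/p^{\infty}, F^{\times}).
\]
This group is zero unless $F$ contains all $p$-power roots of unity, in which case it maps onto $\mu_p$. Assume that we are in that case, and choose compatible primitive roots of unity $\zeta_{p^n}$. We have $p\,[\zeta_{p^{n+1}}] = [\zeta_{p^n}]$ in $\pi_{-1,-1} \one_{(p)}^+$. For $p$ odd this is clear. For $p = 2$ it follows from the relation $[a^2] = (1 + \lan -1 \ran)[a]$ in Milnor--Witt $K$-theory, since $-1$ is a square. These symbols thus define an element of $\Hom(\Z/p^{\infty}, \pi_{-1,-1} \one_{(p)}^+)$. That group is a quotient of $\pi_{0,-1} R$, and any preimage of the element maps to a generator of $\mu_p$.
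\end{proof}

\begin{ex}
Over $\R$, at the prime $2$, a basis of $Q$ is given by
\[
2, \quad \rho = [-1], \quad \eta, \quad \nu, \quad \sigma .
\]
So every class on the Adams $1$-line outside these five bidegrees detects only Toda brackets. This applies to the infinite families of~\cite{BCQ25}. It also applies to the classical Hopf maps, regarded as classes in $\pi_{1,0}$, $\pi_{3,0}$ and $\pi_{7,0}$.

Over $\C$, in the $2$-complete case, a basis is given by $2$, $\tau$, $\eta$, $\nu$, $\sigma$.
\end{ex}

\begin{thm}\label{th:number}
Let $F$ be a number field, let $p$ be odd, and let $R = \one_{(p)}^+$. Then $Q$ is the direct sum of $\F_p\{p,\al_1\}$ and the groups
\[
Q_{-1,-j} = H^{1,j}(F;\Z)/p, \qquad 1 \leq j \leq d = [F(\mu_p):F].
\]
\end{thm}

\begin{proof}
Again Proposition~\ref{pr:nonneg} handles the non-negative weights. We check the hypothesis of Corollary~\ref{co:neg}. Let $t$ be a generator of $H^{0,d}(F;\F_p)$. The powers of $t$ span the classes of cohomological degree $0$. For $j > d$, we have $H^{1,j} = t \cdot H^{1,j-d}$. For $j \geq 2$, we have $H^{2,j} = H^{1,1} \cdot H^{1,j-1}$ by Proposition~\ref{pr:cup}. There is nothing in higher degrees, since $F$ has $p$-cohomological dimension $2$. So the corollary applies.

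A class in the image of $\pi_{0,-d} R \to H^0(F,\mu_p^{\otimes d})$ lifts to $H^0(F,\mu_{p^n}^{\otimes d})$ for every $n$. Such a class is zero, because the cyclotomic character of a number field has infinite image. Thus $Q_{0,-d} = 0$.

For $1 \leq j \leq d$, the bidegree $(-1,-j)$ has coweight $j - 1 \leq p-2$. By Lemma~\ref{le:slices}, $\pi_{-1,-j} R$ maps onto $H^{1,j}(F;\Z_{(p)})$, whose image in $H^{1,j}(F;\F_p)$ is $H^{1,j}(F;\Z)/p$.
\end{proof}

\begin{ex}\label{ex:rationals}
Take $F = \Q$ and $p$ odd, so that $d = p-1$. The group $H^{1,j}(\Q;\Z_{(p)})$ is $K_{2j-1}(\Q)_{(p)}$. For $j \geq 2$, it has rank one if $j$ is odd and rank zero if $j$ is even, and its torsion is cyclic and is non-zero exactly when $p-1$ divides $j$~\cite[Chapter~VI]{Weibel13}. So a basis of $Q$ consists of $p$, $\al_1$, the symbols $[\ell]$ for the prime numbers $\ell$, a lift of the Borel class in $K_{2j-1}(\Q)$ for each odd $j$ with $3 \leq j \leq p-2$, and a lift of the torsion class in $K_{2p-3}(\Q)$.

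Combining this with Theorem~\ref{th:main} for $p=2$, we see that a lift of the Borel generator of weight $j$ is decomposable at $p$ if and only if $p \leq j$.
\end{ex}

\section{Exact functors}\label{se:functors}

A Toda bracket has indeterminacy, so one may wonder how much it says about a class to know that it is decomposable. In this section, we show that such a class is determined modulo $\m_0 \cdot \pi_{*,*} R$ by the stems of lower coweight, and we give an application.

\begin{prop}\label{pr:lower}
Let $\cD$ be a triangulated category with objects $D^{\al}$ satisfying $\Si D^{\al} = D^{\al+1}$, and let $\Phi \colon \cD \to \cT$ be an exact functor with $\Phi D^{\al} = S^{\al}$, compatibly with suspension. Let $c \geq 1$, and suppose that $\Phi$ is bijective on maps $D^{\al} \to D^{\ga}$ whenever $\abs{\al} - \abs{\ga} < c$. Then every decomposable class of coweight $c$ is congruent modulo $\m_0 \cdot \pi_{*,*} R$ to a class in the image of $\Phi$.
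\end{prop}

\begin{proof}
Write the class as $vu$, where $u \colon S^{\al} \to Z$ and $v \colon Z \to S^{0,0}$ are as at the end of the proof of Proposition~\ref{pr:criterion}. Thus the layers of $Z$ have coweights $0, \ldots, c$.

By the five lemma, $\Phi$ is bijective on maps from $D^{\ga}$ to a complex in $\cD$, filtered by coweight, whose cells have coweight greater than $\abs{\ga} - c$. Dually, it is bijective on maps to $D^{0,0}$ from such a complex whose cells have coweight less than $c$. In particular, the attaching maps of $Z$ lift one layer at a time, so that $Z = \Phi Z'$ for a filtered complex $Z'$ in $\cD$.

The projection of $u$ to $Z/Z_0$ lifts to a map $D^{\al} \to Z'/Z'_0$. Its composite with the boundary map to $\Si Z'_0$ has coweight $c-1$ and is killed by $\Phi$, so it is zero. Hence there is a map $u' \colon D^{\al} \to Z'$ such that $\Phi u' - u$ factors through $Z_0$. Dually, there is a map $v' \colon Z' \to D^{0,0}$ such that $\Phi v' - v$ factors through $Z/Z_{c-1}$. Now
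\[
\Phi(v'u') - vu = (\Phi v' - v)\, \Phi u' + v\, (\Phi u' - u).
\]
The maps $\Phi u'$ and $u$ have the same projection to the top layer, and this projection has entries in $\m_0$. The restriction of $v$ to $Z_0$ also has entries in $\m_0$. So both terms lie in $\m_0 \cdot \pi_{*,*} R$.
\end{proof}

When Nakayama's lemma is available, the error term can be removed. We illustrate this over $\C$.

\begin{cor}
Let $F = \C$, let $R$ be the $2$-complete sphere, and let $\cC \subset \cT$ be the triangulated category of finite cell complexes. Let $\Phi \colon \cC \to \cC$ be an exact functor with isomorphisms $\Phi S^{\al} \cong S^{\al}$ compatible with suspension. If $\Phi$ takes every bigraded suspension of $\tau$, $\eta$, $\nu$ and $\sigma$ to an indecomposable class, then $\Phi$ is an equivalence.
\end{cor}

\begin{proof}
The groups $\pi_{s,w} R$ are finitely generated $\Z_2$-modules which vanish for $s < 0$, and we have $A = \Z_2[\eta]/(2\eta)$~\cite{DI10, HKO11}. An additive endomorphism of a finitely generated $\Z_2$-module is $\Z_2$-linear, and it is bijective if it is surjective.

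We show that $\Phi$ is bijective on $[S^{\al+\ga},S^{\ga}] \cong \pi_{\al} R$ for all $\ga$, by induction first on $\abs{\al}$ and then on the first degree $s$ of $\al$. The case $\abs{\al} \leq 0$ follows from the description of $A$. For $\abs{\al} \geq 1$, let $B \subseteq \pi_{\al} R$ be the image of $\Phi$. By Theorem~\ref{th:main} and the hypothesis, $B$ maps onto $Q_{\al}$. Proposition~\ref{pr:lower} then gives
\[
\pi_{\al} R = B + 2\, \pi_{\al} R + \eta\, \pi_{\al - (1,1)} R .
\]
The last term is contained in $B$ by induction, so $B = \pi_{\al} R$ by Nakayama's lemma.

By the five lemma, $\Phi$ is fully faithful. Its essential image is triangulated and contains the spheres, so it is all of $\cC$.
\end{proof}

\appendix

\section{Cup products over number fields}\label{se:cup}

In this appendix, we prove the fact used in Theorem~\ref{th:number}. It is a twisted form of the classical theorem that a Brauer class over a number field is cyclic, and we include a proof for lack of a reference.

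Let $F$ be a number field and $p$ an odd prime. For a finite Galois module $B$ over $\F_p$, write $B^{\vee} := \Hom(B,\mu_p)$. We use local Tate duality and the following two consequences of Poitou--Tate duality~\cite[Chapters~VIII and~IX]{NSW08}.
\begin{enumerate}
\item[(a)] The group of everywhere locally trivial classes in $H^2(F,B)$ is dual to the group of everywhere locally trivial classes in $H^1(F,B^{\vee})$.
\item[(b)] For a finite set of places $S$, the map $H^1(F,B) \to \prod_{v \in S} H^1(F_v,B)$ is surjective provided that no non-zero class in $H^1(F,B^{\vee})$ vanishes at all places outside $S$.
\end{enumerate}

\begin{lem}\label{le:chebotarev}
If $B$ has dimension at most $2$, then a class in $H^1(F,B)$ that vanishes at almost all places is zero.
\end{lem}

\begin{proof}
Let $L$ be the splitting field of $B$, with Galois group $\Gamma \subseteq GL(B)$. The restriction of the class to $L$ is a homomorphism that kills almost all Frobenius elements, so it is zero by Chebotarev's theorem. Hence the class comes from $H^1(\Gamma,B)$. Every cyclic subgroup of $\Gamma$ is a decomposition group at infinitely many places, and inflation is injective on $H^1$, so the class vanishes on every cyclic subgroup. A Sylow $p$-subgroup of $\Gamma$ is cyclic, and restriction to it is injective.
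\end{proof}

\begin{prop}\label{pr:cup}
Every class $z \in H^2(F,\mu_p^{\otimes j})$ is a cup product of a class in $H^1(F,\mu_p)$ and a class in $H^1(F,\mu_p^{\otimes (j-1)})$.
\end{prop}

\begin{proof}
Put $N := \mu_p^{\otimes(j-1)}$, and let $S$ be the finite set of places at which $z$ is non-zero. These places are finite, since $p$ is odd. For $v \in S$, local duality shows that $N$ is a trivial module over $F_v$, and that the cup product
\[
H^1(F_v,\mu_p) \times H^1(F_v,N) \to H^2(F_v,\mu_p^{\otimes j}) \cong \F_p
\]
is a perfect pairing of non-zero groups. By~(b) and Lemma~\ref{le:chebotarev}, there is a class $\chi \in H^1(F,N)$ that is non-zero at every $v \in S$.

The class $\chi$ defines an extension
\[
0 \to \mu_p^{\otimes j} \to E \to \mu_p \to 0
\]
whose connecting map $H^1(F,\mu_p) \to H^2(F,\mu_p^{\otimes j})$ is the cup product with $\chi$, up to sign. By the choice of $\chi$, the class $z$ is in the image of the connecting map at every place. So its image in $H^2(F,E)$ is everywhere locally trivial. By~(a) and Lemma~\ref{le:chebotarev}, applied to $E^{\vee}$, this image is zero. Thus $z$ is a cup product with $\chi$.
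\end{proof}

\end{document}
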